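\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\EF}{\mathsf{EF}}
\newcommand{\up}{\mathsf{F}^{-1}}
\newcommand{\logic}{\EF+\up}
\newcommand{\true}{\mathit{true}}
\newcommand{\hole}{\Box}

\title[Two-way unary temporal logic over trees: a short proof]{A short proof of the characterization of\\ two-way unary temporal logic over trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The temporal logic $\logic$ describes finite unranked trees by means of a descendant and an ancestor modality. Boja\'nczyk characterized its expressive power by identities in the syntactic forest algebra. We give a short, self-contained proof of his theorem. The main induction is on the number of inner labels, and the algebra stays fixed throughout. The proof also shows that the last identity can be replaced by a simpler one.
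\end{abstract}

\maketitle

\section{Introduction}

A decidable characterization of a logic is an algorithm that tells which regular languages the logic can define. For words, the model result is the theorem of Sch\"utzenberger, McNaughton and Papert~\cite{sch,mp}, which matches first-order logic with aperiodic monoids. In the same spirit, the temporal logic with the operators ``sometime in the future'' and ``sometime in the past'' is matched with the monoid variety DA~\cite{tw,evw}.

For trees, such results are scarcer and their proofs are longer. Boja\'nczyk and Walukiewicz~\cite{efex} treated the logic $\EF$, whose only modality looks at descendants. Boja\'nczyk~\cite{boj} then treated $\logic$, which can also look at ancestors. For example, its formula
\[
  \neg\EF(a\land\neg\up b)
\]
says that every $a$ below the root has an ancestor labeled $b$. Later work moved to other settings: ranked trees in Place~\cite{place}, and logics that can also inspect siblings in Place and Segoufin~\cite{ps}.

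This paper gives a new proof of the main theorem of~\cite{boj}, stated below as Theorem~\ref{thm:main}. Both implications are proved in full, and no earlier result is used in the argument. Section~\ref{sec:why} explains the idea and what it owes to earlier work. Sections~\ref{sec:defs}--\ref{sec:main} contain the definitions and the statement. The two implications are in Sections~\ref{sec:correct} and~\ref{sec:complete}.

\section{Why another proof}\label{sec:why}

\subsection{The argument for words}
For a monoid in DA, one can define the value of a word by induction on the alphabet, in the style of Th\'erien and Wilke~\cite{tw}; see also the survey~\cite{dgk}. From each end of the word, cut off a bounded number of shortest blocks that contain every letter. A block without its final letter uses a smaller alphabet, so the induction applies to it. The part of the word that remains in the middle does not affect the value.

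We carry this argument over to trees. Suppose that the types of the forests found below inner nodes are all mutually reachable. Then, once a path from the root has gone through all the relevant labels often enough, whatever lies further down can be replaced by one fixed leaf. The truncated forest can be evaluated by induction on the alphabet. An arbitrary forest is evaluated from the leaves upwards, by applying this to one class of mutually reachable types at a time.

\subsection{Comparison with the original proof}
The hard implication in~\cite{boj} is an induction on four parameters, for a stronger statement about definability modulo a set of types. It splits into three cases. One case builds a new automaton, with artificially redefined transitions, and has to verify the identities again for the resulting algebra. Truncation lets us do without the stronger statement, the case split and the new algebra. For the easy implication, one pumping lemma replaces the transfer of game strategies along morphisms.

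Several ingredients do come from~\cite{boj}. These are antichain composition, cutting at the topmost occurrences of a label, and forest components with the labels that preserve them. So is the idea of applying the last identity to a context stripped of its side forests, with the help of a sum of all types. Our pumping lemma is a direct form of the game argument given there. What is new is the truncation, the form of Lemma~\ref{lem:constant} that justifies it, and the resulting shape of the induction.

\section{Basic definitions}\label{sec:defs}

\subsection{Trees and forests}
An alphabet is a pair $(A,B)$ of disjoint finite sets, the \emph{leaf labels} and the \emph{inner labels}. A \emph{tree} is either a leaf $a\in A$, or an expression $b(s)$ with $b\in B$ and $s$ a forest. A \emph{forest} is a nonempty sequence of trees, written $t_1+\cdots+t_n$. If the subtree of an inner node is $b(s)$, then $s$ is called the \emph{children forest} of that node. Ancestors and descendants are always proper.

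A \emph{context} is a forest in which one leaf is a hole $\hole$. The ancestors of the hole form its \emph{main path}. We write $pt$ and $pq$ for the result of putting a forest $t$ or a context $q$ into the hole of $p$. Every context is a possibly empty product of \emph{elementary} contexts, meaning those of the forms
\[
   b(\hole),\qquad s+\hole,\qquad \hole+s .
\]
In such a product, the factors $b(\hole)$ spell out the main path.

\subsection{The logic}
Formulas of $\logic$ are built from labels using boolean connectives and the operators $\EF$ and $\up$. They are evaluated in nodes. A label holds in the nodes that carry it, $\EF\varphi$ holds if some descendant satisfies $\varphi$, and $\up\varphi$ holds if some ancestor does. The \emph{depth} of a formula is the nesting depth of these two operators.

A set of trees is \emph{tree-definable} if it consists of the trees whose root satisfies a given formula. A set of forests is \emph{forest-definable} if it is a boolean combination of conditions ``some root satisfies $\varphi$''. We will use the conditions ``some node satisfies $\varphi$'' instead. This makes no difference, as one sees by passing from $\varphi$ to $\varphi\land\neg\up\true$ in one direction and to $\varphi\lor\EF\varphi$ in the other. A function from forests to a finite set is \emph{definable} if the preimage of each value is forest-definable.

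\subsection{Antichain composition}
A \emph{topmost $\varphi$-node} is a node that satisfies $\varphi\land\neg\up\varphi$. The logic can evaluate the parts of a forest below and above these nodes separately. The next two lemmas are a version of the antichain composition principle of~\cite{boj}.

\begin{lem}\label{lem:below}
For every formula $\varphi$ and forest-definable language $K$ there is a formula that holds in an inner topmost $\varphi$-node exactly when its children forest belongs to $K$.
\end{lem}
\begin{proof}
Let $\delta=\up\varphi$. Translate each formula $\psi$ to $\psi^\downarrow$ by recursively replacing $\up\chi$ with $\up(\delta\land\chi^\downarrow)$. Let $x$ be a topmost $\varphi$-node with children forest $s$. All nodes of $s$ satisfy $\delta$, while $x$ and its ancestors do not. Hence a node of $s$ satisfies $\psi^\downarrow$ in the whole forest if and only if it satisfies $\psi$ in $s$. So $\EF\psi^\downarrow$, evaluated in $x$, says that some node of $s$ satisfies $\psi$. Now take boolean combinations.
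\end{proof}

Suppose that we are given an operation $B\times A\to A$, written $b\cdot a$. Let $\varphi$ be a formula that holds only in inner nodes, and let $\tau$ be a function from forests to $A$. We write
\[
   t[\varphi,\tau]
\]
for the forest obtained from $t$ by replacing the subtree $b(s)$ of each topmost $\varphi$-node with a leaf labeled $b\cdot\tau(s)$.

\begin{lem}\label{lem:compose}
If $\sigma$ and $\tau$ are definable functions, then so is $t\mapsto\sigma(t[\varphi,\tau])$.
\end{lem}
\begin{proof}
Again let $\delta=\up\varphi$. The nodes of $t[\varphi,\tau]$ are the nodes of $t$ that satisfy $\neg\delta$. Among them, the new leaves are those that satisfy $\varphi$. By Lemma~\ref{lem:below}, for each $a\in A$ there is a formula $\lambda_a$ that holds in a topmost $\varphi$-node exactly when its new label is $a$. Translate $\psi$ to $\psi^\uparrow$ by the recursive replacements
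\[
  a\mapsto a\lor(\varphi\land\lambda_a),\qquad
  b\mapsto b\land\neg\varphi,\qquad
  \EF\chi\mapsto\EF(\neg\delta\land\chi^\uparrow),
\]
for $a\in A$ and $b\in B$. By induction on $\psi$, a node of $t[\varphi,\tau]$ satisfies $\psi$ if and only if it satisfies $\psi^\uparrow$ in $t$. So the condition ``some node of $t[\varphi,\tau]$ satisfies $\psi$'' becomes ``some node of $t$ satisfies $\neg\delta\land\psi^\uparrow$''.
\end{proof}

\subsection{From forests to trees}
The main theorem is about forest languages. The following reduction, also from~\cite{boj}, is needed only to transfer decidability to tree languages.

\begin{prop}\label{prop:trees}
A tree language $L$ is tree-definable if and only if $L_b=\{s:b(s)\in L\}$ is forest-definable for every $b\in B$.
\end{prop}
\begin{proof}
If each $L_b$ is forest-definable, Lemma~\ref{lem:below} with $\varphi=\true$ gives formulas $\lambda_b$ testing whether the children forest of the root is in $L_b$. Then $L$ is defined by the disjunction of the formulas $b\land\lambda_b$ and of the leaves that belong to $L$.

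For the converse, fix $b$. We show by induction on $\psi$ that ``the root of $b(s)$ satisfies $\psi$'' is a forest-definable property of $s$. Only the case $\psi=\EF\chi$ needs an argument. By induction, the set $\Gamma$ of subformulas of $\chi$ that hold in the root of $b(s)$ is a definable function of $s$. Given $\Gamma$, replace by $\true$ every subformula $\up\theta$ of $\chi$ with $\theta\in\Gamma$. The root of $b(s)$ satisfies $\EF\chi$ exactly when the resulting formula holds in some node of the forest $s$.
\end{proof}

\section{Forest algebra}\label{sec:algebra}

We use the forest algebras of~\cite{bw}, in the variant of~\cite{boj} that has no empty forest. Only the syntactic algebra is needed.

Let $L$ be a forest language. Two forests $s,t$ have the same \emph{type} if $ps\in L\Leftrightarrow pt\in L$ for all contexts $p$. Write $\alpha(t)$ for the type of $t$, and $H$ for the set of types. The language is \emph{regular} when $H$ is finite. Concatenation of forests induces an associative operation $+$ on $H$. Each context $p$ induces a map $\alpha(p):H\to H$, which sends $\alpha(t)$ to $\alpha(pt)$ and is called the type of $p$. These maps form a monoid $V$ under composition, whose identity is written $\hole$. The pair $(H,V)$ is the \emph{syntactic forest algebra} of $L$.

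For $h\in H$ and $v\in V$, the map $g\mapsto h+vg$ belongs to $V$ and is denoted by $h+v$. Note that $h+v=(h+\hole)v$.

\section{The identities and the main result}\label{sec:main}

For $u,w\in V$, the relation $u\dashv w$ means that
\[
   u=v_0v_1\cdots v_n
   \qquad\text{and}\qquad
   w=v_0(h_1+v_1)\cdots(h_n+v_n)
\]
for some $n\ge0$, $v_i\in V$ and $h_i\in H$. In other words, $w$ is obtained from some factorization of $u$ by inserting factors of the form $h+\hole$. We consider the following identities.
\begin{gather}
  h+h=h,\qquad g+h=h+g, \label{eq:bisim}\\
  (vw)^\omega=(vw)^\omega w(vw)^\omega, \label{eq:da}\\
  (u_1w_1)^\omega(u_2w_2)^\omega=(u_1w_1)^\omega u_1w_2(u_2w_2)^\omega
     \qquad\text{if $u_1\dashv u_2$ and $w_1\dashv w_2$}, \label{eq:orig}\\
  u^\omega(h+w)^\omega=u^\omega w(h+w)^\omega
     \qquad\text{if $u\dashv w$}. \label{eq:new}
\end{gather}
As in~\cite{boj}, an identity has to hold whenever $\omega$ is replaced by a sufficiently large integer. In particular it then holds when $v^\omega$ is read as the idempotent power of $v$. We prove the first reading in Section~\ref{sec:correct} and assume only the second in Section~\ref{sec:complete}, so the theorem is true for both.

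\begin{thm}\label{thm:main}
For a regular forest language $L$, the following are equivalent.
\begin{enumerate}
\item[(a)] $L$ is forest-definable in $\logic$.
\item[(b)] The syntactic algebra of $L$ satisfies \eqref{eq:bisim}, \eqref{eq:da} and \eqref{eq:orig}.
\item[(c)] The syntactic algebra of $L$ satisfies \eqref{eq:bisim}, \eqref{eq:da} and \eqref{eq:new}.
\end{enumerate}
\end{thm}

The equivalence of (a) and (b) is the theorem of~\cite{boj}. Condition (b) implies (c), because \eqref{eq:new} is the instance of \eqref{eq:orig} with $u_1=\hole$, $u_2=h+\hole$, $w_1=u$ and $w_2=w$. Section~\ref{sec:correct} shows that (a) implies (b), and Section~\ref{sec:complete} shows that (c) implies (a).

\begin{cor}
Forest-definability of regular forest languages and tree-definability of regular tree languages are decidable. Given the syntactic algebra of a forest language, the test takes polynomial time.
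\end{cor}
\begin{proof}
By Proposition~\ref{prop:trees} it is enough to consider forest languages. The syntactic algebra can be computed from an automaton~\cite{bw}. The relation $\dashv$ is the submonoid of $V\times V$ generated by the pairs $(v,v)$ and $(\hole,h+\hole)$, so it is computable in polynomial time. The identities are then checked by trying all values of their variables.
\end{proof}

\section{Correctness}\label{sec:correct}

In this section $L$ is forest-definable, and we prove \eqref{eq:bisim}, \eqref{eq:da} and \eqref{eq:orig}.

For \eqref{eq:bisim}, compare $p(s+s)$ with $ps$, or $p(s+t)$ with $p(t+s)$, and link each node to its copies in the other forest. Linked nodes have the same label. Every ancestor or descendant of one is linked to an ancestor or descendant, respectively, of the other. By induction, linked nodes satisfy the same formulas, so $L$ contains both forests or neither.

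The other two identities come from a single pumping lemma.

\begin{lem}\label{lem:pump}
Let $p,q,r$ be given as products of elementary contexts. Assume that every factor of $p$ or $r$ occurs in $q$, and that every factor of $q$ of the form $b(\hole)$ occurs in $p$. Then
\[
  \alpha(p^nq^n)=\alpha(p^nrq^n)\qquad\text{for all sufficiently large $n$.}
\]
\end{lem}

We first derive the identities. For \eqref{eq:da}, let $c,d$ be contexts of types $v,w$, and take $p=q=cd$. With $r=cd$ we get $(vw)^{2n}=(vw)^{2n+1}$, so the powers of $vw$ are eventually constant. With $r=d$ we get $(vw)^{2n}=(vw)^nw(vw)^n$, and \eqref{eq:da} follows.

For \eqref{eq:orig}, represent by contexts and forests the elements that witness $u_1\dashv u_2$ and $w_1\dashv w_2$. This gives products $c_1,c_2,d_1,d_2$ of elementary contexts, of types $u_1,u_2,w_1,w_2$, where $c_1$ and $d_1$ arise from $c_2$ and $d_2$ by deleting some factors $s+\hole$. Take $p=c_1d_1$, $q=c_2d_2$ and $r=c_1d_2$.

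\begin{proof}[Proof of Lemma~\ref{lem:pump}]
Fix a context $p_0$ and a forest $t$. We compare the forests
\[
   p_0\,p^nq^n\,t\qquad\text{and}\qquad p_0\,p^nrq^n\,t .
\]
View each as a sequence of \emph{pieces}: first $p_0$, then the elementary factors, then $t$. For nodes $x,y$ in different pieces,
\begin{equation}\label{eq:pieces}
\text{$x$ is an ancestor of $y$}\iff
\text{the piece of $x$ is earlier, and $x$ is on its main path.}
\end{equation}
For $k\le n$, call $p_0p^k$ the \emph{$k$-top}, $q^kt$ the \emph{$k$-bottom}, and the rest the \emph{$k$-middle}. Two nodes, one from each forest, are \emph{$k$-similar} if
\begin{itemize}
\item they are the same node of the $k$-top or of the $k$-bottom; or
\item both are in the $k$-middle, and they are copies of the same node of the same elementary context.
\end{itemize}
Similar nodes have equal labels, and $(k+1)$-similar nodes are $k$-similar.

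We claim that $k$-similar nodes satisfy the same formulas of depth at most $k$. This is clear for $k=0$. For the induction step, let $x,x'$ be $(k+1)$-similar, with $x$ in either forest, and let $y$ be an ancestor or a descendant of $x$. It suffices to find a node $y'$ that is $k$-similar to $y$ and is related to $x'$ as $y$ is to $x$. Below, top, middle and bottom are taken for $k+1$.
\begin{enumerate}
\item If $y$ is in the top or the bottom, let $y'$ be the same node. If $x$ is in the piece of $y$, then $x'$ is the same node as $x$. Otherwise \eqref{eq:pieces} shows that the relation is preserved.
\item If $y$ is in the middle and in the piece of $x$, let $y'$ be the copy of $y$ in the piece of $x'$.
\item If $y$ is in the middle and in an earlier piece than $x$, then its piece is some $b(\hole)$, and $x'$ is not in the top. Let $y'$ be a copy of $y$ in the last $p$ of the top.
\item If $y$ is in the middle and in a later piece than $x$, then $x$ and $x'$ are on the main paths of their pieces and are not in the bottom. Let $y'$ be a copy of $y$ in the first $q$ of the bottom.
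\end{enumerate}
In the last two cases, $y'$ exists by the assumptions on $p,q,r$, it lies in the $k$-middle, and \eqref{eq:pieces} gives the required relation. This proves the claim.

Let $k$ bound the depth of the formulas defining $L$, and let $n>k$. Both $k$-middles contain a copy of $q$, so every node of either forest is $k$-similar to a node of the other. Hence $L$ contains both forests or neither. Since $p_0$ and $t$ were arbitrary, the lemma follows.
\end{proof}

\section{Completeness}\label{sec:complete}

Fix a finite algebra $(H,V)$ that satisfies \eqref{eq:bisim}, \eqref{eq:da} and \eqref{eq:new}. We use its elements as labels: the leaf labels are all the elements of $H$, and the inner labels form a set $B\subseteq V$. A forest $t$ over $(H,B)$ evaluates to an element of $H$, which we again denote by $\alpha(t)$ and call its type. Thus $\alpha(h)=h$, $\alpha(s+t)=\alpha(s)+\alpha(t)$ and $\alpha(b(s))=b\cdot\alpha(s)$, where $b\cdot h$ is the action of $V$ on $H$. This action is also the operation used in $t[\varphi,\tau]$. Contexts over $(H,B)$ likewise have types in $V$.

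\begin{prop}\label{prop:complete}
For every $B\subseteq V$, the function $\alpha$ on forests over $(H,B)$ is definable.
\end{prop}

This shows that (c) implies (a). Indeed, relabeling each leaf $a$ of a forest by $\alpha(a)$, and each inner node $b$ by $\alpha(b(\hole))$, preserves its type. So in the formulas given by the proposition for $B=V$, it suffices to replace each label by the disjunction of the original labels that are mapped to it.

We prove the proposition by induction on the size of $B$. From now on $B$ is fixed, and the proposition is assumed for $B\setminus\{b\}$, for every $b\in B$. The case of empty $B$ needs no separate treatment.

\subsection{Forest components}
We begin with a standard fact about the variety DA (see~\cite{diamonds,dgk}). Call $u$ a \emph{factor} of $e$ if $e\in VuV$.

\begin{lem}\label{lem:da}
If $e\in V$ is idempotent and $u$ is a product of factors of $e$, then $eue=e$.
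\end{lem}
\begin{proof}
Suppose first that $e=vw$. Then $ewe=e$ by \eqref{eq:da}. The element $d=wev$ is idempotent, so \eqref{eq:da} also gives $dvd=d$. Hence $e=vdw=(vd)(vdw)=eve$. This settles suffixes and prefixes of $e$.

If $e=vuw$, the prefix case gives $e=(ev)(ue)$. So $ue$ is a suffix of $e$, and $eue=e$.

Finally, suppose that $eue=e$ and that $w$ is a factor of $e$. Then $eu$ is an idempotent with factor $w$, so $(eu)w(eu)=eu$. Multiplying by $e$ on the right gives $euwe=e$. The lemma follows by induction on the number of factors.
\end{proof}

Let $V_B$ be the submonoid of $V$ generated by $B$ and the elements $h+\hole$ for $h\in H$. Since $+$ is commutative, $V_B$ contains the types of all contexts over $(H,B)$. A type $g$ is \emph{reachable} from $h$ if $g\in V_Bh$. A \emph{component} is a class of mutually reachable types. For a component $G$, let
\[
   M_G=\{v\in V_B: vG\subseteq G\}.
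\]

\begin{lem}\label{lem:comp}
Let $G$ be a component and $u,v\in V_B$.
\begin{enumerate}
\item[(i)] If $vg\in G$ for some $g\in G$, then $v\in M_G$.
\item[(ii)] $uv\in M_G$ if and only if $u\in M_G$ and $v\in M_G$.
\item[(iii)] $g+\hole\in M_G$ for all $g\in G$. In particular, $G$ is closed under $+$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), let $f\in G$, and choose $w,w'\in V_B$ with $f=wvg$ and $g=w'f$. Then $f=ef$ for $e=(wvw')^\omega$. By Lemma~\ref{lem:da}, $f=evef=evf$. So $f$ is reachable from $vf$, that is, $vf\in G$.

For (ii), if $g$ and $uvg$ are in $G$, then so is $vg$, and (i) applies to both $v$ and $u$. The converse is clear. Item (iii) follows from (i) and $g+g=g$.
\end{proof}

An inner label $b$ is \emph{$G$-good} if $b\in M_G$, and a leaf label $h$ is \emph{$G$-good} if $h+\hole\in M_G$. A forest is \emph{$G$-uniform} if it has a type in $G$, and so does the children forest of each of its inner nodes.

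\begin{lem}\label{lem:uniform}
For each component $G$ there is a definable function $\tau_G$, from forests to $H$, that agrees with $\alpha$ on $G$-uniform forests.
\end{lem}

We postpone the proof to Section~\ref{sec:trunc}, and first deduce Proposition~\ref{prop:complete} from this lemma.

\subsection{Removing the components one by one}
List the components as $G_1,\ldots,G_m$, so that $i\le j$ whenever $G_j$ is reachable from $G_i$. Call a forest \emph{$i$-clean} if none of its inner nodes has a children forest with a type in $G_1\cup\cdots\cup G_i$. Every forest is $0$-clean, and an $m$-clean forest has no inner nodes.

Let $\varphi_i$ be the formula saying that the current node has a descendant, and that all its descendants have $G_i$-good labels.

\begin{lem}\label{lem:test}
Let $x$ be an inner node of an $(i-1)$-clean forest $t$, and let $s$ be its children forest. If $x$ satisfies $\varphi_i$, then $s$ is $G_i$-uniform. If $\alpha(s)\in G_i$, then $x$ satisfies $\varphi_i$.
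\end{lem}
\begin{proof}
Write $G=G_i$. By cleanness and the order of the components,
\begin{equation}\label{eq:clean}
\text{if $G$ is reachable from the type of a children forest in $t$, that type is in $G$.}
\end{equation}

Suppose that $x$ satisfies $\varphi_i$. Then so do the inner nodes below $x$, and by induction on the size of $s$ their children forests have types in $G$. Each of the trees that make up $s$ is therefore either a good leaf, or a tree $b(s')$ with $b\in M_G$ and $\alpha(s')\in G$. In both cases its type $h$ satisfies $h+\hole\in M_G$, in the second case by Lemma~\ref{lem:comp}(iii). Composing these maps gives $\alpha(s)+\hole\in M_G$. So for $g\in G$ the type $\alpha(s)+g$ is in $G$, and it is reachable from $\alpha(s)$. By \eqref{eq:clean}, $\alpha(s)\in G$, and $s$ is $G$-uniform.

Suppose now that $\alpha(s)\in G$. By \eqref{eq:clean}, every children forest inside $s$ has a type in $G$. Consider a subtree $b(s')$ of $s$. Its type $b\cdot\alpha(s')$ is reachable from $\alpha(s')$, and $\alpha(s)$ is reachable from it, so it lies in $G$. Consider a leaf $h$ of $s$. It is one of the trees of a forest $s'$, which is $s$ or a children forest inside $s$, and \eqref{eq:bisim} gives $h+\alpha(s')=\alpha(s')\in G$. By Lemma~\ref{lem:comp}(i), both $b$ and $h$ are $G$-good.
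\end{proof}

Let $t$ be $(i-1)$-clean, and consider $t[\varphi_i,\tau_{G_i}]$. By Lemmas~\ref{lem:test} and~\ref{lem:uniform}, each removed subtree is replaced by a leaf of the same type. So the type of the forest is unchanged, and so are the types of the children forests of the remaining inner nodes. These nodes did not satisfy $\varphi_i$, so by Lemma~\ref{lem:test} the latter types are outside $G_i$. Thus $t[\varphi_i,\tau_{G_i}]$ is $i$-clean.

After $m$ such steps only leaves remain. Therefore every forest $t$ satisfies
\[
   \alpha(t)=\sigma\bigl(t[\varphi_1,\tau_{G_1}]\cdots[\varphi_m,\tau_{G_m}]\bigr),
\]
where $\sigma$ maps a forest to the sum of its leaf labels. By \eqref{eq:bisim}, this sum depends only on the set of leaf labels that occur, so $\sigma$ is definable. Applying Lemma~\ref{lem:compose} $m$ times proves Proposition~\ref{prop:complete}.

\subsection{Truncating uniform forests}\label{sec:trunc}
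We now prove Lemma~\ref{lem:uniform}. Fix a component $G$ and a type $g_0\in G$. The \emph{truncation} $t^\pi$ of a forest $t$ along a word $\pi\in B^*$ is defined by induction on $\pi$.
\begin{itemize}
\item For the empty word $\varepsilon$, the forest $t^\varepsilon$ is the single leaf $g_0$.
\item The forest $t^{b\pi}$ is obtained from $t$ by replacing the subtree $b(s)$ of each topmost $b$-node with $b(s^\pi)$.
\end{itemize}

\begin{lem}\label{lem:trunc}
For every $\pi\in B^*$, the function $\tau_\pi(t)=\alpha(t^\pi)$ is definable.
\end{lem}
\begin{proof}
We use induction on $\pi$. The function $\tau_\varepsilon$ is constant. For a nonempty word we have
\[
   \tau_{b\pi}(t)=\alpha(t[b,\tau_\pi]),
\]
and the forest $t[b,\tau_\pi]$ does not contain the label $b$. Let $\sigma$ be equal to $\alpha$ on forests without $b$, and to $g_0$ on all others. This function is definable, by Proposition~\ref{prop:complete} for $B\setminus\{b\}$. Now apply Lemma~\ref{lem:compose} to $\sigma$ and $\tau_\pi$.
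\end{proof}

Let $\beta$ be a word, possibly empty, that lists the $G$-good inner labels. Put $N=|V|$ and $\pi=\beta^N$. Call a context \emph{long} if the labels on its main path, read from the root, contain $\pi$ as a not necessarily contiguous subword. The next lemma is the only place where identity~\eqref{eq:new} is used.

\begin{lem}\label{lem:constant}
If $p$ is a long context and $\alpha(p)\in M_G$, then $\alpha(p)$ is constant on $G$.
\end{lem}

Assuming this lemma, we check that $\tau_G=\tau_\pi$ is as required in Lemma~\ref{lem:uniform}. Let $t$ be $G$-uniform. Unfolding the definition, $t^\pi$ arises from $t$ by replacing some pairwise disjoint forests with the leaf $g_0$. Each of them is a children forest or $t$ itself, so it has a type in $G$, and each of them sits in the hole of a long context.

Perform these replacements one at a time. A step turns $ps$ into $pg_0$, where $p$ is long and $\alpha(s)\in G$. Inductively, $\alpha(ps)=\alpha(t)\in G$. So $\alpha(p)\in M_G$ by Lemma~\ref{lem:comp}(i), and Lemma~\ref{lem:constant} shows that the step preserves the type. Hence $\tau_\pi(t)=\alpha(t)$.

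\begin{proof}[Proof of Lemma~\ref{lem:constant}]
Write $p=p_1\cdots p_N$, so that the main path of each $p_i$ contains all $G$-good inner labels. The types $v_i=\alpha(p_i)$ are in $M_G$ by Lemma~\ref{lem:comp}(ii). As $N=|V|$, there are $0\le i<j\le N$ with $v_1\cdots v_i=v_1\cdots v_j$. For the idempotent $e=(v_{i+1}\cdots v_j)^\omega\in M_G$ we obtain
\[
   \alpha(p)=v_1\cdots v_i\;e\;v_{j+1}\cdots v_N .
\]
It is therefore enough to show that $e$ is constant on $G$. Note that every $G$-good inner label is a factor of $e$.

Let $h$ be the sum of all elements of $G$. Then $h\in G$ by Lemma~\ref{lem:comp}(iii), and $h+g=h$ for all $g\in G$ by \eqref{eq:bisim}. We show that $eg=eh$ for every $g\in G$.

Since $eh$ and $g$ are both in $G$, there is $v\in V_B$ with $veh=g$. By Lemma~\ref{lem:comp}(i), $v\in M_G$. Write $v$ as a product of the generators of $V_B$. All generators in this product are in $M_G$, by Lemma~\ref{lem:comp}(ii). Deleting those of the form $f+\hole$ leaves a product $\bar v$ of $G$-good inner labels. By Lemma~\ref{lem:da}, $e\bar ve=e$. Putting the deleted generators back shows that
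\[
   e\dashv w,\qquad\text{where } w=eve .
\]
Identity~\eqref{eq:new} now gives
\[
   e\,(h+w)^\omega=e\,w\,(h+w)^\omega .
\]
We have $wh\in G$, so $(h+w)h=h+wh=h$. Applying both sides of the last display to $h$ thus yields
\[
   eh=ewh=eveh=eg .\qedhere
\]
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}.

\section{Closing remarks}

Each identity has a well-delimited task in the completeness proof. Identity~\eqref{eq:bisim} reduces a sum to the set of its terms. Identity~\eqref{eq:da} is used only through Lemma~\ref{lem:da}, and it makes it possible to recognize a component from labels alone. Identity~\eqref{eq:new} says that a long context forgets everything about its argument except the component, provided that it preserves this component.

The closing section of~\cite{boj} asks about counting extensions of $\logic$, for which $h+h=h$ fails. Our argument does not cover them as it stands, since Lemmas~\ref{lem:comp}(iii), \ref{lem:test} and~\ref{lem:constant} all use this identity. It would be interesting to know whether truncation can be adapted to them, or to the logics with sibling modalities of~\cite{ps}.

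\end{document}
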